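# The irreducible representations that admit a reduction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the irreducible representations of compact connected Lie groups whose orbit space is isometric to that of a representation of a group of smaller dimension. There is no bound on the abstract copolarity, and we compute it in every case. We also classify the irreducible representations whose orbit space has boundary. This extends and corrects the classification of Gomes and Gorodski in abstract copolarity 7, 8 and 9. It shows that copolarity equals abstract copolarity for irreducible representations of connected groups, and it proves their conjecture for minimal reductions.

## 1. Introduction

Groups are compact, representations are orthogonal, and groups are identified with their images. We write $A\cdot B$ for the image of $A\times B$, and $c$ for the cohomogeneity.

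Two representations are *quotient-equivalent* if their orbit spaces are isometric. A *reduction* of $(H,W)$ is a quotient-equivalent $(G,V)$ with $\dim G<\dim H$. If there is none, $(H,W)$ is *reduced*. The least value of $\dim G$ in the class is the *abstract copolarity*, and a reduction attaining it is *minimal*.

A *generalized section* is a subspace $\Sigma\subset W$ that contains principal points and contains the normal space to the orbit at each of them. The *copolarity* is the least value of $\dim\Sigma-c$. It is *trivial* if $W$ is the only generalized section, and the representation is *polar* if it is $0$. A non-polar representation is *toric*, respectively *q-toric*, if it reduces to a finite extension of a torus, respectively of $Sp(1)^k$.

**Previous results.** For non-polar, non-reduced, irreducible representations of connected groups the following was known.

- Gorodski and Lytchak [GL1] proved that abstract copolarity at most 6 implies toric, and found the example $U(3)\cdot Sp(2)$ of copolarity 7. They classified the toric representations in [GL2].
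- Gorodski and Gozzi [GG] classified the q-toric representations.
- Gomes and Gorodski [GoG] state that abstract copolarity 7, 8 or 9 implies toric, q-toric or $U(3)\cdot Sp(2)$.
- Gorodski, Kollross and Wilking [GKW] settled the case of simple groups, by classifying their representations with boundary in the orbit space.

We treat all connected groups and all abstract copolarities.

Let $\mathbb F=\mathbb R,\mathbb C,\mathbb H$ and $m\ge2$. A closed connected proper subgroup $K$ of $SO(m)$, $SU(m)$, $Sp(m)$, respectively, is *admissible* if it preserves no non-trivial $\mathbb F$-subspace of $\mathbb F^m$. Four admissible groups are called *special*:
$$Sp(2)\subset SU(4),\qquad U(3)\subset Sp(3),\qquad U(2)\subset Sp(2),\qquad SU(2)\subset Sp(2),$$
the last acting by $S^3\mathbb C^2$. All others are *ordinary*. The group $K$ acts on the matrix space $\mathbb F^{n\times m}$ from the right.

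**Theorem A.** *An irreducible representation $(H,W)$ of a connected group $H\neq1$ admits a reduction if and only if it is polar, toric, or listed in Table 1. In each row, $W/H$ is isometric to $\Sigma/G$ for a group $G$ with $G^0=Z$, and both the copolarity and the abstract copolarity equal $\dim Z$.*

**Table 1.** In rows 8–10, $K$ is ordinary and $n>m$. In all rows $c=\dim\Sigma-\dim Z$.

| | $H$ | $W$ | $Z$ | $\Sigma$ | $\dim Z$ |
|---|---|---|---|---|---|
| 1 | $U(3)\cdot Sp(2)$ | $\mathbb C^{3\times4}$ | $SO(3)\cdot U(2)$ | $\mathbb R^{3\times4}$ | 7 |
| 2 | $Sp(3)$, $SU(6)$, $Spin(12)$, $E_7$ | $\mathbb H^7,\mathbb H^{10},\mathbb H^{16},\mathbb H^{28}$ | $Sp(1)^3$ | $\otimes^3\mathbb C^2$ | 9 |
| 3 | $SO(2)\cdot Sp(3)$, $SO(2)\cdot F_4$ | $\mathbb R^{2\times14},\mathbb R^{2\times26}$ | $SO(2)\cdot SU(3)$ | $\mathbb R^{2\times8}$ | 9 |
| 4 | $U(1)\cdot$(a group of row 2) | as in row 2 | $U(1)\cdot Sp(1)^3$ | $\otimes^3\mathbb C^2$ | 10 |
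| 5 | $Sp(1)\cdot Spin(11)$ | $\mathbb H^{16}$ | $U(1)\cdot Sp(1)^3$ | $\otimes^3\mathbb C^2$ | 10 |
| 6 | $U(n)\cdot Sp(2)$, $n\ge4$; $SU(n)\cdot Sp(2)$, $n\ge5$ | $\mathbb C^{n\times4}$ | $U(1)\cdot Sp(1)^3$ | $\otimes^3\mathbb C^2$ | 10 |
| 7 | $Sp(n)\cdot U(3)$, $n\ge3$ | $\mathbb H^{n\times3}$ | $U(3)\cdot SO(3)$ | $\mathbb C^{3\times3}$ | 12 |
| 8 | $SO(n)\cdot K$ | $\mathbb R^{n\times m}$ | $SO(m)\cdot K$ | $\mathbb R^{m\times m}$ | $\binom m2+\dim K$ |
| 9 | $U(n)\cdot K$, $SU(n)\cdot K$ | $\mathbb C^{n\times m}$ | $U(m)\cdot K$ | $\mathbb C^{m\times m}$ | $m^2+\dim K$ |
| 10 | $Sp(n)\cdot K$ | $\mathbb H^{n\times m}$ | $Sp(m)\cdot K$ | $\mathbb H^{m\times m}$ | $2m^2+m+\dim K$ |

A representation *has boundary* if its orbit space has a stratum of codimension one. Every non-reduced representation has boundary [GL1], so the next theorem completes the list of irreducible representations with boundary.

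**Theorem B.** *The reduced irreducible representations of connected groups that have boundary are exactly the following.*

- **(S)** *$U(m)\cdot K$ on $\mathbb C^{m\times m}$ and $Sp(m)\cdot K$ on $\mathbb H^{m\times m}$, with $K$ ordinary.*
- **(E)** *$SU(4)\cdot Sp(2)$ on $\mathbb C^{4\times4}$; $U(2)\cdot Spin(7)$ and $SU(2)\cdot Spin(7)$ on $\mathbb R^{4\times8}$; $SO(3)\cdot Spin(9)$ on $\mathbb R^{3\times16}$; $Spin(11)$ and $U(1)\cdot Spin(11)$ on $\mathbb H^{16}$.*

**Corollary C.** *Let $(H,W)$ be irreducible, with $H\ne1$ connected.*

1. *Its copolarity equals its abstract copolarity. It admits a reduction if and only if some group with the same orbits has non-trivial principal isotropy.*
2. *Suppose it is non-reduced, non-polar and non-toric, of abstract copolarity $k\le21$. Then $k\in\{7,9,10,12,13,19\}$. For $k=7$ it is row 1. For $k=9$ it is q-toric or in row 3, and the representations in row 3 are not q-toric.*
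3. *If it is non-reduced and non-polar, no minimal reduction has simple identity component.*

Part 1 answers, for irreducible representations, questions from [GL1, §1.4] and [GoG, §1].

Part 2 shows that the main theorem of [GoG], as stated in the arXiv version, omits row 3. Section 5.2 there assumes that every outer automorphism of $G^0$ inverts the central circle. This fails for $SO(2)\times PSU(3)$.

Part 3 is the conjecture of [GoG]. It has to be read for minimal reductions, since $(E_6,\mathbb C^{27})$ reduces to $(SU(3),S^2\mathbb C^3)$.

## 2. Preliminaries

Write $\nu_p$ for the normal space to the orbit at $p$, and $\equiv$ for isomorphism up to trivial summands. Let $a(p)$ be the principal orbit dimension minus $\dim Gp$. A point is *important* if it projects to a stratum of codimension one. If the principal isotropy is finite, an important point has $a\in\{0,1,3\}$. For $a=1,3$ its connected slice representation is $\equiv(S^1,\mathbb C)$ or $(Sp(1),\mathbb H)$.

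Generalized sections meet all orbits, and two of them through a principal point intersect in a third. By analyticity they depend only on the orbits of $G^0$. A minimal one, $\Sigma$, gives an isometry $V/G=\Sigma/G_\Sigma$, where $G_\Sigma$ is the effective stabilizer of $\Sigma$ and $\dim G_\Sigma=\dim\Sigma-c$ ([GOT], [GL1, §2.3]). Hence abstract copolarity is at most copolarity. If $G$ is reduced, then $G$ and $G^0$ have trivial copolarity and trivial principal isotropy.

**Horizontal lines.** Let $p$ be principal and $v\in\nu_p$. The line $\gamma(t)=p+tv$ is orthogonal to all orbits it meets. The pairs $(q,u)$ with $u\in\nu_q$, over a stratum of codimension $j$, form modulo $G$ a semialgebraic set of dimension $2c-j$. So a generic $\gamma$ meets only principal points and finitely many important points. Its projection is a geodesic reflected in the boundary, and is determined by its initial vector and the metric of $V/G$.

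Let $B$ send $\xi p$, for $\xi\in\mathfrak g$, to the component of $\xi v$ in $\mathfrak gp$. This operator is symmetric, because $\langle v,[\xi,\eta]p\rangle=0$. It is invertible for generic $v$, because $B=I$ when $v=p$.

**Quoted results.**

**(F1)** [GL1, Prop. 1.1] If $(G^0,V)$ has no boundary, then $\dim V$ is minimal in the class of $(G,V)$. Hence $(G,V)$ is reduced.

**(F2)** [GL1, Props. 1.2, 3.1] Let $V/G=V'/G'$. If $G'$ is connected, the action of $G/G^0$ on $V/G^0$ is generated by reflections. If $(G^0,V)$ has no boundary, then $V'/G'^0=V/G_1$ for a subgroup $G_1$ of finite index in $G$.

**(F3)** [GL1, Thm. 1.7] Suppose a class contains a representation with irreducible identity component and one with reducible identity component. Then it has exactly one member of trivial copolarity. The identity component of that member is trivial or is the maximal torus of $SU(k+1)$ on $\mathbb C^{k+1}$. (Neither of these has boundary.)

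**(F4)** [GL2] The irreducible toric representations of connected groups are:

- $SO(2)\cdot Spin(9)$, $SO(3)\cdot G_2$ and $SO(4)\cdot Spin(7)$;
- $Sp(n)\cdot K$ on $\mathbb H^{n\times2}$, with $n\geq 2$ and $K$ special;
- $SU(n)$ on $S^2\mathbb C^n$, $SU(2n)$ on $\Lambda^2\mathbb C^{2n}$, and $SU(n)\cdot SU(n)$, for $n\ge3$;
- $E_6$ on $\mathbb C^{27}$.

Isotropy representations of symmetric spaces are polar. So are $SU(n)\cdot SU(m)$ for $n>m$, $SO(2)\cdot G_2$, $SO(2)\cdot Spin(7)$ and $SO(3)\cdot Spin(7)$ [D, EH].

**(F5)** [GKW, Thm. 1.2, Cors. 1.4, 1.5] An irreducible representation of a connected simple group with boundary is polar, toric, in row 2, or $(Spin(11),\mathbb H^{16})$. The last is reduced. The following multiples have no boundary:
$$(G_2,4\mathbb R^7),\ (Spin(7),5\mathbb R^8),\ (Spin(7),6\mathbb R^8),\ (Spin(9),4\mathbb R^{16}),\ (F_4,3\mathbb R^{26}),$$
$$(Sp(4),2\mathbb R^{27}),\ (SU(5),2\Lambda^2\mathbb C^5),\ (Spin(10),2\mathbb C^{16}),\ (E_6,2\mathbb C^{27}).$$
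For an irreducible representation of quaternionic type of a connected group with $c\ge2$, adjoining the commuting $Sp(1)$ lowers $c$ by 3.

**(F6)** [M] Every element of the identity component of $\operatorname{Isom}(V/G)$ lifts to a $G$-equivariant isometry of $V$.

For a skew operator $X$ on a Euclidean or Hermitian space $E$, put $|X|_E^2=-\operatorname{tr}X^2$, and let $\|X\|_E$ be the operator norm.

Let $K$ be simple, and let $U$ be a complex irreducible module of degree $d$ and highest weight $\lambda$. Give long roots squared length 2. Then $|Y|_U^2=I\,(Y,Y)$ and $|Y|^2_{\mathfrak k}=2h\,(Y,Y)$, where $I$ is the Dynkin index and $h$ is the dual Coxeter number. Put $q=2|\lambda|^2$.

Call $U$ *classical* if $K$ acts as the full $SO(d)$, $SU(d)$ or $Sp(d/2)$. For these, $2h/I=d-2,\ 2d,\ d+2$.

**(F7)** [AVE] Up to automorphisms, the non-classical $U$ with $I<2h$ (equivalently $d<\dim K$) are those of Table 2.

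**Table 2.** The last column is explained in Section 5.

| $K$ | $U$ or $d$ | type | $I$ | $2h$ | $q$ | $n$ |
|---|---|---|---|---|---|---|
| $SU(k)$, $k\ge5$ | $\Lambda^2$ | $\mathbb C$ | $k-2$ | $2k$ | $4(k-2)/k$ | 1; also 2 if $k=5$ |
| $SU(k)$, $k\ge3$ | $S^2$ | $\mathbb C$ | $k+2$ | $2k$ | $8(k-1)/k$ | 1 |
| $SU(6)$ | 20 | $\mathbb H$ | 6 | 12 | 3 | 1 |
| $SU(7)$ | 35 | $\mathbb C$ | 10 | 14 | 24/7 | none |
| $SU(8)$ | 56 | $\mathbb C$ | 15 | 16 | 15/4 | none |
| $Sp(k)$, $k\ge3$ | $\Lambda^2_0$ | $\mathbb R$ | $2k-2$ | $2k+2$ | 2 | 2 if $k\le4$ |
| $Sp(3)$ | $\Lambda^3_0$ | $\mathbb H$ | 5 | 8 | 3 | 1 |
| $Spin(7)$ | 8 | $\mathbb R$ | 2 | 10 | 3/2 | 2–6 |
| $Spin(9)$ | 16 | $\mathbb R$ | 4 | 14 | 2 | 2–4 |
| $Spin(10)$ | 16 | $\mathbb C$ | 4 | 16 | 5/2 | 1, 2 |
| $Spin(11)$ | 32 | $\mathbb H$ | 8 | 18 | 5/2 | 1 |
| $Spin(12)$ | 32 | $\mathbb H$ | 8 | 20 | 3 | 1 |
| $Spin(13)$ | 64 | $\mathbb H$ | 16 | 22 | 3 | none |
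| $Spin(14)$ | 64 | $\mathbb C$ | 16 | 24 | 7/2 | none |
| $G_2$ | 7 | $\mathbb R$ | 2 | 8 | 4/3 | 2–4 |
| $F_4$ | 26 | $\mathbb R$ | 6 | 18 | 2 | 2, 3 |
| $E_6$ | 27 | $\mathbb C$ | 6 | 24 | 8/3 | 1, 2 |
| $E_7$ | 56 | $\mathbb H$ | 12 | 36 | 3 | 1 |

## 3. Detecting boundary

For a closed subgroup $S\subset H$ and for $X\in\mathfrak h$, put
$$\delta(S)=\operatorname{codim}W^S-\operatorname{codim}\mathfrak h^S,\qquad \delta(X)=\operatorname{rk}_WX-\operatorname{rk}_{\mathfrak h}X,\qquad Q(X)=|X|_W^2-|X|_{\mathfrak h}^2 .$$
The first lemma is a variant of the dimension formula [GL1, Lemma 4.1].

**Lemma 1.** *Let $H$, not necessarily connected, have finite principal isotropy. Then some $p\in W^S$ projects to a stratum of codimension $\delta(S)-\dim\mathfrak h_p^S$.*

*Proof.* Choose $p\in W^S$ with $L=H_p$ minimal under inclusion. For small $v\in\nu_p^S$ we have $H_{p+v}=L_v$, so $\nu_p^S=\nu_p^L$. Since $W=\mathfrak h/\mathfrak l\oplus\nu_p$, the complement of $\nu_p^L$ in $\nu_p$ has dimension $\delta(S)+\dim L-\dim\mathfrak l^S$. The codimension of the stratum is the cohomogeneity of $L$ on this complement, which is its dimension minus $\dim L$. ∎

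The next lemma combines the trace comparison of [AVE] with the idea of Wilking's isotropy lemma [W].

**Lemma 2.** *Let $H$ be connected. Then $(H,W)$ has boundary if and only if $\delta(X)\le2$ for some $X\ne0$. In that case there are a point $p$ and a non-zero $X\in\mathfrak h_p$, called a* witness*, such that:*

1. *either $p$ is principal, or the principal isotropy is finite and $p$ is important;*
2. *$\delta(X)\le2$ and $Q(X)\le2\|X\|_W^2$;*
3. *if $Q(X)>0$, then $\exp2\pi X=1$ and $Q(X)=2\kappa^2$, with $\kappa\in\{1,2\}$ and $\kappa\le\|X\|_W$.*

*Proof.* Suppose a principal isotropy algebra $\mathfrak h_p$ is non-zero. Then there is boundary by (F1). Since $W\equiv\mathfrak h/\mathfrak h_p$, both $\delta$ and $Q$ are non-positive on $\mathfrak h_p$.

Now let the principal isotropy $\Gamma$ be finite. If $\delta(X)\le2$, Lemma 1 applied to the closure of $\exp\mathbb RX$ gives an important point.

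Conversely, let $p$ be important. Then $a(p)\neq0$, since an element acting on $\nu_p$ as a reflection would have opposite determinants on $W$ and on $\mathfrak h$.

If $a(p)=3$, take $X=i\in\mathfrak{sp}(1)=\mathfrak h_p$. Then $\delta(X)=4-2$ and $Q(X)=4-8$.

Otherwise we may assume that all important points have $a=1$. Let $X$ be a primitive generator of the circle $H_p^0$, and let $\kappa>0$ be its weight on the slice. Then $\delta(X)=2$, $Q(X)=2\kappa^2$, and $\Gamma$ contains a copy of $\mathbb Z_\kappa$. It remains to show that $\Gamma$ has exponent at most 2.

Take a generic horizontal line $p'+tv$ with $H_{p'}=\Gamma$, and let $\mathfrak m=(\mathfrak h^\Gamma)^\perp$. As $\Gamma$ fixes $\nu_{p'}$, we have $\xi v=B(\xi p')$ for $\xi\in\mathfrak m$. So the $\beta$-eigenspace of $B$ in $\mathfrak m\cong\mathfrak mp'$ annihilates $p'-v/\beta$, and therefore has dimension at most 1. These eigenspaces are $\Gamma$-invariant. Hence the square of any element of $\Gamma$ is central in $H$. It then lies in all principal isotropy groups, so it is trivial. ∎

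By the first assertion, having boundary passes to larger connected groups.

For a connected group $A\subset SO(W)$, let $r(A)$ be the least $r$ with $2\|X\|_W^2\le rQ(X)$ on $\mathfrak a$, where $Q$ is formed with $A$. Put $r(A)=\infty$ if $Q$ is not positive definite. Then $r$ increases with $A$.

The simple factors and the centre of $H$ are $Q$-orthogonal. Lemma 2 and the Cauchy–Schwarz inequality therefore give, for an irreducible almost direct product $H=A_1\cdots A_s$,
$$(H,W)\text{ has boundary}\ \Longrightarrow\ r(A_1)+\dots+r(A_s)\ge1.\tag{1}$$

Let $N=\dim_{\mathbb R}W$. A scalar circle has $r=2/N$. A simple factor with module $U$ and multiplicity $\mu=N/d$ has
$$r=\frac q{\mu I-2h}.\tag{2}$$
For the classical groups acting from the left on $\mathbb F^{n\times m}$, with $e=m-n$,
$$r(SO(n))=\frac1{e+2},\qquad r(SU(n))=\frac{n-1}{ne},\qquad r(U(n))<\frac1e,\qquad r(Sp(n))=\frac1{2e-2}.\tag{3}$$
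Formulas (2) and (3) apply when their denominators are positive.

## 4. Hermitian matrices

Let $K$ be admissible. For $Y\in\mathfrak k$, let $|Y|$ be the norm on $\mathbb C^m$, or on $\mathbb C^{2m}$ if $\mathbb F=\mathbb H$. Put $\sigma(K)=\max|Y|^2_{\mathfrak k}/|Y|^2$.

**Lemma 3.** *If $\mathbb F=\mathbb C$, then $\sigma\le m+2$, and $\sigma<2m-4$ unless $K=Sp(m/2)$ with $m=4,6$. If $\mathbb F=\mathbb H$, then $\sigma\le m$, and for $m\ge3$ we have $\sigma<2m-4$ unless $K=SU(m)$ or $U(m)$ with $m=3,4$.*

*Proof.* The maximum is attained on a simple factor and equals $2h/(\mu I)$, where now $\mu=m/d$ or $2m/d$. By (F7), a non-classical module has
$$2h/I\le d-3,\qquad\text{and}\qquad 2h/I\le d/4\ \text{ in quaternionic type}.\tag{4}$$

Let $\mathbb F=\mathbb C$, so $m\ge3$. If $\mu\ge2$, then $\sigma\le2d/\mu\le m/2$. If $\mu=1$, then $\sigma\le m-2$ unless $K=Sp(m/2)$, where $\sigma=m+2$.

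Let $\mathbb F=\mathbb H$. If $\mu=1$, then $\sigma\le m/2$. If $\mu\ge3$, then $\sigma\le2d/\mu\le4m/9$. If $\mu=2$, then $d=m$. In that case either $K=SU(m)$ or $U(m)$ and $\sigma=m$; or $m\ge4$ and $\sigma\le(m+2)/2$; or the factor is $SO(3)$ and $\sigma=1/2$. ∎

Let $\mathcal H_m$ be the space of Hermitian $m\times m$ matrices over $\mathbb F$. Let $P_j\subset\mathcal H_m$ be the connected manifold of positive semidefinite matrices of rank $j$.

**Lemma 4.** *Let $K$ be ordinary.*

1. *$(K,\mathcal H_m)$ has no boundary.*
2. *If $\mathbb F\ne\mathbb R$, then $K$ has finite generic stabilizer on $P_{m-2}$, except possibly for $SU(3)\subset Sp(3)$.*

*Proof.* (1) For $\mathbb F=\mathbb R,\mathbb C,\mathbb H$, the complexification of $\mathcal H_m$ is $S^2\mathbb C^m$, $\mathfrak{gl}_m$, $\Lambda^2\mathbb C^{2m}$. Accordingly
$$|Y|^2_{\mathcal H_m}/|Y|^2=m+2,\ 2m,\ 2m-2,\qquad 2\|Y\|^2_{\mathcal H_m}/|Y|^2\le4,\ 4,\ 2 .$$
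In the real case the inequality is an equality only if $Y$ has rank 2. Suppose $Y$ is a witness.

For $\mathbb F=\mathbb R$ we get $|Y|^2_{\mathfrak k}\ge(m-2)|Y|^2=|Y|^2_{\mathfrak{so}(m)}$. So $Y$ has rank 2 and centralizes $\mathfrak k^\perp$. The centralizer of $\mathfrak k^\perp$ in $\mathfrak k$ is an ideal of $\mathfrak{so}(m)$, and no proper ideal contains an element of rank 2. This contradicts $K\ne SO(m)$.

For $\mathbb F\neq\mathbb R$ we get $\sigma\ge2m-4$. Also $m\ge3$, since all admissible groups with $m=2$ are special. We check the ordinary groups left by Lemma 3.

For $Sp(3)\subset SU(6)$, $\delta(Y)$ is the rank of $Y$ on $\Lambda_0^2\mathbb C^6$, which is at least 4. For $K=SU(m)$ or $U(m)$ in $Sp(m)$, and $Y$ with eigenvalues $iy_j$ on $\mathbb C^m$,
$$\mathcal H_m\equiv\mathfrak{su}(m)\oplus\Lambda^2\mathbb C^m,\qquad\delta(Y)=2\,\#\{j<l:y_j+y_l\ne0\}.$$
This is at least 4 for $m=4$ and for $SU(3)$. So there is no witness.

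(2) Suppose $Y\ne0$ fixes a principal point $A$ of $P_{m-2}$. Then $\mathcal H_m\equiv\mathfrak k/\mathfrak k_A\oplus\mathcal H_2$, where $\mathcal H_2$ consists of the Hermitian forms on $\ker A$.

For $\mathbb F=\mathbb C$ this gives $\delta(Y)\le2$, contradicting (1).

For $\mathbb F=\mathbb H$ it gives $\delta(Y)\le4$ and $(2m-2)|Y|^2\le|Y|_{\mathfrak k}^2+2|Y|^2_{\ker A}$. Hence $\sigma\ge2m-4$. If $K\ne SU(3)$, then $K=SU(4)$ or $U(4)$ and equality holds throughout. So $Y\in\mathfrak{su}(4)$ vanishes on $(\ker A)^\perp$. Its eigenvalues are then $(iy,-iy,0,0)$ and $\delta(Y)=8$, a contradiction. ∎

**Lemma 5.** *Let $K$ be admissible. Let $L$ be $SO(n)$ or $SU(n)$ with $n=m$, or $U(n)$ or $Sp(n)$ with $n=m-1$. If $(L\cdot K,\mathbb F^{n\times m})$ has boundary, then $K$ is special.*

*Proof.* Let $X=(X_1,Y)$ be a witness at $p$, so $X_1p=pY$. Put $j=n-\operatorname{rk}p$ and $e=m-n$. If $p$ is principal, we may take $j=0$.

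If $p$ is important, consider the ideal $\mathfrak l\cap\mathfrak h_p$ of $\mathfrak h_p$. It is the classical algebra of size $j$, and it acts on the subspace $\mathbb F^{j\times(j+e)}$ of the slice. The slice is $\equiv(S^1,\mathbb C)$ or $(Sp(1),\mathbb H)$, so this ideal is zero. Thus $j=0$, or $j=1$ and $e=0$.

In either case $Y$ is conjugate to $X_1\oplus Y'$ with $Y'$ of size $e\le1$; when $j=1$, compare traces. So $Y\ne0$, and as $X$-modules
$$\mathbb F^{n\times m}\equiv\mathfrak l\oplus\mathcal H_n\oplus\mathbb F^{n\times e}\equiv\mathfrak l\oplus\mathcal H_m .$$
Hence $\delta(Y)\le2$ for $(K,\mathcal H_m)$. By Lemmas 2 and 4, $K$ is special. ∎

## 5. Representations with boundary

**Proposition 6.** *An irreducible representation of a connected group that has boundary is polar, toric, in Table 1, or in (S) or (E).*

By (F5) we may assume that $H$ is neither simple nor abelian. For each simple factor $H_j$, write $W=\mathbb F^{n_j}\otimes_{\mathbb F}\mathbb F^{m_j}$. Here $\mathbb F^{n_j}$ is the real irreducible $H_j$-module in $W$, and $\mathbb F$ is its type. The complementary factor acts $\mathbb F$-irreducibly on $\mathbb F^{m_j}$. Put $e_j=m_j-n_j$.

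### Case 1: a classical factor has $e_j\le0$

Then $H=L\cdot K$ on $\mathbb F^{n\times m}$, with $n\ge m$ and $L=SO(n)$, $SU(n)$, $U(n)$ or $Sp(n)$.

If $m=1$ or $K$ is the full classical group, $H$ is polar or is the toric $SU(n)\cdot SU(n)$. Otherwise $K$ is admissible. If $L=SO(m)$ or $SU(m)$, Lemma 5 leaves only $SU(4)\cdot Sp(2)$. All other possibilities are toric, in rows 6–10, or in (S).

### Case 2: not Case 1, but some $e_j\le0$

Call this non-classical factor $K$, and let it act from the right. Then $H=H'\cdot K$ on $\mathbb F^{n\times m}$ with $e=m-n\ge0$. The group $H'$ lies in $L=SO(n)$, $U(n)$ or $Sp(n)$, and $L\cdot K$ has boundary.

**(a) $\mathbb F\ne\mathbb R$ and $e=0$.** Since we are not in Case 1, $H'$ is admissible (for $\mathbb F=\mathbb C$, its semisimple part is). An admissible factor has $Q(Y)\ge(2m-\sigma)|Y|^2$. We use Lemma 3 and (4).

For $\mathbb F=\mathbb H$, the sum in (1) is at most $\frac1m+\frac2{3m}<1$. For $\mathbb F=\mathbb C$ we have $m\ge6$, and the sum is at most $\frac2{m-2}+\frac2{m+3}+\frac1{m^2}<1$. So this case does not occur.

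**(b) $\mathbb F\ne\mathbb R$ and $e=1$.** By Lemma 5, $K=SU(2)\subset Sp(2)$. The group $Sp(1)\cdot K$ is polar. For $U(1)\cdot K$ the sum in (1) is $\frac14+\frac9{16}<1$.

**(c) $\mathbb F=\mathbb R$ or $e\ge2$.** Here $r(L)\le\frac12$ by (3), so $r(K)\ge\frac12$. Also $\mu\ge2$. We first show that $K$ is in Table 2.

For $SU(2)$ on $S^k\mathbb C^2$ we have $k\ge4$, and $r(K)\le k^2/\big(2\binom{k+2}3-4\big)<\frac12$.

Suppose $K$ has rank $\ell\ge2$ and $I\ge2h$. We claim $q\le\frac45I$. Since $\sum|\omega|^2=I\ell$, summed over all weights, we need $\sum|\omega|^2\ge\frac52\ell|\lambda|^2$.

The Weyl orbit of $\lambda$ has at least $\frac52\ell$ elements, unless $\lambda=k\varepsilon_1$ is a multiple of the highest weight of a classical module. In that case we add the orbit of the weight $(k-1)\varepsilon_1+\varepsilon_2$.

- For orthogonal and symplectic groups $k\ge2$. Both orbits have at least $2\ell$ elements, so they contribute at least $3\ell|\lambda|^2$.
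- For $SU(\ell+1)$ we have $k\ge3$. The two orbits contribute $(\ell+1)^2\big(1-\frac{2(k-1)}{k^2}\big)|\lambda|^2\ge\frac59(\ell+1)^2|\lambda|^2\ge\frac52\ell|\lambda|^2$.

This proves the claim, and so $r(K)\le\frac4{5(\mu-1)}$. Hence $\mu=2$. Then $r(L)=1/d$ with $d\ge6$, or, in quaternionic type, $r(L)=1/(d-4)$ with $d\ge14$. This contradicts (1).

Thus $K$ is in Table 2. Its last column lists the $n$ allowed by (1), (2) and (3), where $\mu=n$ in real type and $\mu=2n$ otherwise.

Nine of these entries correspond to the nine multiples in (F5), and we now exclude them. In each, $Q\ge0$ on $\mathfrak k$ and $Q$ is positive definite on $\mathfrak l$. A witness $X=(X_1,Y)$ for $L\cdot K$ has $X_1\ne0$ by (F5), and $Y\ne0$ because $r(L)<1$. So $Q(X)\in\{2,8\}$, and all weights and roots take integer values on $X$.

If $L=SO(n)$ and $X_1$ has rotation parameters $x_i$, then $Q(X_1)=2(e+2)\sum x_i^2$.

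- For $SO(4)\cdot G_2$, $SO(3)\cdot F_4$, $SO(2)\cdot Sp(4)$ and $SO(5)\cdot Spin(7)$, the $x_i$ are values of weights or roots. So $Q\ge10$.
- For $SO(4)\cdot Spin(9)$ we have $\sum x_i^2\ge\frac12$. So $Q\ge14$.
- For $SO(6)\cdot Spin(7)$, let $y_i$ be the rotation parameters of $Y$ on $\mathbb R^7$. Then $Q=8\sum x_i^2+2\sum y_i^2\ge6+2$. Equality forces $|x_i|=\frac12$ and $y=(1,0,0)$ up to the Weyl group. Then $\|X\|_W=1<2=\kappa$, which is impossible.

If $L=U(2)$ and $X_1$ has eigenvalues $i(t\pm b)$, then $2b\in\mathbb Z$ and $Q(X_1)=4mt^2+(4m-8)b^2$. Here $m=10$, $16$ or $27$, and $Q(Y)>0$ when $m=10$. So $b=0$ and $t\ne0$.

- For $E_6$ we have $t\in\frac13\mathbb Z$, so $Q\ge12$.
- For $Spin(10)$ we have $t\in\frac14\mathbb Z$, so $Q=64t^2\notin\{2,8\}$.
- For $SU(5)$, $X$ acts on $2\Lambda^2\mathbb C^5$ as an element $i\operatorname{diag}(y_j)\ne0$ of $\mathfrak u(5)$. Let $z$ count the pairs with $y_j+y_l=0$, and $u$ those with $y_j=y_l$. Then $\delta\le2$ reads $2z\ge9+u$. But $z\ge5$ forces $y$ to be proportional to a permutation of $(1,0,0,0,0)$ or $(1,1,1,-1,-1)$, where $(z,u)=(6,6)$ or $(6,4)$.

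In the remaining entries $H'=L$, or $H'=U(1)\subset Sp(1)$, or $H'=U(2)$ or $SU(2)$ in $SO(4)$. The resulting groups are polar, toric, in rows 3–5, or in (E).

### Case 3: all $e_j\ge1$

Suppose first that a factor of type $\mathbb C$ or $\mathbb H$ has $e_j=1$. Enlarge it to $U(n_j)$ or $Sp(n_j)$ and apply Lemma 5. The complementary group, without its centre in the complex case, is full or special. It cannot be full or $SU(2)\subset Sp(2)$, since it would then be a simple factor with $e=-1$.

So either $H=Sp(1)\cdot U(2)$, which is polar, or $W=\mathbb C^3\otimes\mathbb C^4$ with two simple factors: $SU(3)$ and one of type $\mathbb H$. Both factors have $e_j=1$. Applying Lemma 5 to each gives $H=U(3)\cdot Sp(2)$.

Now assume that factors of type $\mathbb C$ and $\mathbb H$ have $e_j\ge2$. Let $d_1\ge\dots\ge d_s$ be the complex degrees of the simple factors. Then $N=\epsilon d_1\cdots d_s$ with $\epsilon\in\{1,2\}$. We have $\epsilon=1$ exactly when $H$ is semisimple, has no factor of type $\mathbb C$, and has an even number of factors of type $\mathbb H$.

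With $\mu_j=N/d_j$, formula (3) bounds $r_j=r(H_j)$ in types $\mathbb R,\mathbb C,\mathbb H$ by
$$\frac1{\mu_j-d_j+2}\le\frac13,\qquad\frac{d_j-1}{d_j(\mu_j/2-d_j)}\le\frac{d_j-1}{2d_j},\qquad\frac1{\mu_j-d_j-2}\le\frac12 .$$
Let $R=\sum r_j$, plus $2/N$ if $\epsilon=2$. By (1), $R\ge1$. The hypothesis of Case 3 excludes $s=1$, and also $s=2$ with $\epsilon=1$.

**$s=2$, $\epsilon=2$.** If $H_2$ has type $\mathbb C$, then $R\le\frac12+\frac{d_2-1}{2d_2}+\frac1{d_1d_2}<1$. If it has type $\mathbb R$, then $R\le\frac12+\frac15+\frac19<1$. If it has type $\mathbb H$ and $2d_1-d_2\ge6$, then $R\le\frac12+\frac14+\frac18<1$. Two possibilities remain.

- $(d_1,d_2)=(3,2)$, so $H\subset SO(3)\cdot U(2)$ on $\mathbb C^3\otimes\mathbb C^2$. If $X$ has non-zero $\mathfrak{so}(3)$-component, at most two of the six weights vanish on it, and $\delta\ge8-4$. Otherwise $\delta\ge6-2$. So there is no boundary. (The entry for this connected group in [GL1, Table 2] should therefore read "no".)
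- $(d_1,d_2)=(4,4)$, so $H\subset U(1)\cdot Sp(2)\cdot Sp(2)$. A witness for the latter group has both $\mathfrak{sp}(2)$-components non-zero, since $\frac12+\frac1{16}<1$. For $U(4)\cdot U(4)$ we have $\delta=\sum(\alpha_i-\beta_i)^2\ge0$, where $\alpha_i,\beta_i$ are the eigenvalue multiplicities on the two sides. Each $\mathfrak{su}(4)/\mathfrak{sp}(2)$ adds at least 2. So $\delta\ge4$ and there is no boundary.

**$s\ge3$, all $d_j=2$.** Here $R\le\frac s{N/2-4}+\frac2N$. This is less than 1 unless $s=4$ and $N=16$, which is the polar $SO(4)\cdot SO(4)$. From now on $d_1\ge3$.

**$s=3$, $\epsilon=1$.** If all types are real, then $R\le\frac23+\frac18$. Otherwise there are quaternionic degrees $x\ge y$ and a real degree $z$. If $x=2$, then $z=3$ and $H$ is the polar $SO(4)\cdot SO(3)$. If $x\ge4$, the three $r_j$ are at most $\frac12,\frac16,\frac13$. Equality in the second bound requires $(x,y,z)=(4,4,3)$, and then the first is at most $\frac16$. So $R<1$.

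**$s=3$, $\epsilon=2$.** For $j\ge2$ we have $\mu_j\ge4d_1$. So $r_j\le\frac17$ in types $\mathbb R$ and $\mathbb H$, and $r_j\le\frac29$ in type $\mathbb C$. If $H_3$ has type $\mathbb C$, then $\mu_3\ge6d_1$ and $r_3\le\frac19$. Hence $R\le\frac12+\frac29+\frac17+\frac1{12}<1$.

**$s\ge4$.** For $j\ge2$ and every type, $r_j\le(2^{s-2}d_1-d_j-2)^{-1}\le(3\cdot2^{s-2}-5)^{-1}$. Hence $R\le\frac12+\frac37+\frac1{24}<1$.

This proves Proposition 6. ∎

## 6. The reductions

We use a form of the Luna–Richardson–Straume reduction.

**Lemma 7.** *Let $\hat H$ have the same orbits as $H$, and let $\Gamma\subset\hat H$ fix a principal point. Put $\Sigma=W^\Gamma$, and let $Z$ be the image in $O(\Sigma)$ of the connected centralizer of $\Gamma$. Then $\Sigma$ is a generalized section, and $(Z,\Sigma)$ has the same cohomogeneity and copolarity as $(H,W)$. If $(Z,\Sigma)$ has trivial copolarity, then $W/H=\Sigma/G$ with $G^0=Z$.*

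*Proof.* At a principal point $p\in\Sigma$, the group $\Gamma$ fixes $\nu_p$, so $\Sigma=\nu_p\oplus\mathfrak zp$. Thus the two actions have the same normal spaces at generic points of $\Sigma$. They therefore have the same generalized sections inside $\Sigma$. If $\Sigma$ is minimal, then $G=H_\Sigma$, formed with $\hat H$, contains $Z$ and has dimension $\dim\Sigma-c\le\dim Z$. ∎

We now obtain each pair $(Z,\Sigma)$ of Table 1 in this way.

**Rows 8–10.** The orbits of $H$ correspond to the $K$-orbits of $p^*p$. So we may enlarge the left factor to $O(n)$, $U(n)$ or $Sp(n)$, and take $\Gamma=O(n-m)$, $U(n-m)$ or $Sp(n-m)$. In rows 9 and 10 we get $W/H=\Sigma/Z$. The same step reduces rows 6 and 7 to $n=m$.

**Rows 1, 6, 7.** Consider $U(3)\cdot Sp(2)$, $U(4)\cdot Sp(2)$ and $Sp(3)\cdot U(3)$, acting on $\mathbb C^3\otimes\mathbb C^4$, $\mathbb C^4\otimes\mathbb C^4$ and $\mathbb C^6\otimes\mathbb C^3$. Their principal isotropy is finite. For the first, $c=5$ by [GL1]. For the others, use $\mathcal H_4\equiv\mathfrak{so}(5)\oplus\mathbb R^5$ and $\mathcal H_3\equiv\mathfrak{su}(3)\oplus\Lambda^2\mathbb C^3$.

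Let $\Gamma$ be generated by complex conjugation, and put $\hat H=H\Gamma$. In the three cases
$$\delta(\Gamma)=12-(6+6),\qquad16-(10+6),\qquad18-(12+6).$$
All three vanish. By Lemma 1, $\Gamma$ fixes a principal point of $\hat H$, so $\hat H$ has the same orbits as $H$. The connected centralizers are $SO(3)\cdot U(2)$, $SO(4)\cdot U(2)=U(1)\cdot Sp(1)^3$ and $U(3)\cdot SO(3)$.

**Rows 2, 4.** In row 2 the principal isotropy groups are $\Gamma=\mathbb Z_2^2$, $T^2$, $Sp(1)^3$, $Spin(8)$. They give $(Sp(1)^3,\otimes^3\mathbb C^2)$; see [GG] and [GKW, §1]. Since $W^\Gamma$ meets all orbits, the same $\Gamma$ serves for row 4.

**Row 3.** Here $W$ consists of pairs of traceless Hermitian $3\times3$ matrices over $\mathbb H$ or $\mathbb O$. Every pair can be moved to a pair of complex matrices:

1. Diagonalize the first matrix.
2. Use $Sp(1)^3$ or $Spin(8)$ to make two of the three off-diagonal entries of the second real.
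3. Use $SO(3)$ or $G_2$ to make the third entry complex.

Take for $\Gamma$ the group of automorphisms of $\mathbb H$ or $\mathbb O$ fixing $\mathbb C$, namely $U(1)$ or $SU(3)$. Its connected centralizer in $Sp(3)$ or $F_4$ acts on the complex matrices through $SU(3)$, by conjugation.

**Row 5.** Let the diagonal subgroup $\mathbb Z_2^2\subset SO(3)$ act on $\mathbb R^{11}=\mathbb R^2\oplus3\mathbb R^3$. Each non-trivial element has a 6-dimensional $(-1)$-eigenspace, so the preimage in $Spin(11)$ is the quaternion group. Embed this group diagonally in $Sp(1)\times Spin(11)$.

Its image $\Gamma\cong\mathbb Z_2^2$ has traceless non-trivial elements, so $\dim W^\Gamma=16$. Also $\mathfrak h^\Gamma=\mathfrak{so}(2)\oplus3\,\mathfrak{so}(3)$. Hence $\delta(\Gamma)=48-48=0$. The principal isotropy is finite, since $c=6$ by (F5), so Lemma 1 applies. The spin module restricts to copies of $\mathbb C_{\pm1}\otimes(\otimes^3\mathbb C^2)$, which identifies $(Z,\Sigma)$.

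Thus every entry of Table 1 has non-trivial copolarity. So do the polar and toric representations, the latter by (F3). Proposition 6 now gives:

$(*)$ *An irreducible representation of a connected group with boundary and trivial copolarity lies in (S) or (E).*

## 7. Lower bounds

The next lemma is a version of the focal index count behind (F1); compare [LT].

**Lemma 8.** *Let $k$ be the principal orbit dimension of $(G,V)$, and let $\gamma$ be a generic horizontal line. Then $k-\sum_ta(\gamma(t))$ depends only on the metric space $V/G$ and the projection of $\gamma$.*

*Proof.* Choose $\xi_1,\dots,\xi_k\in\mathfrak g$ with $\xi_ip$ orthonormal. Let $D(t)$ be the Gram determinant of the vectors $\xi_i\gamma(t)$. Let $J(t)$ be the Jacobian at $tv$ of the exponential map of $V/G$. Computing the Jacobian of $(gG_p,u)\mapsto g(p+u)$, $u\in\nu_p$, in two ways gives
$$\det(I+tB)^2=J(t)^2D(t)\qquad\text{for small }t.$$
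So $J^2$ extends to a rational function determined by the quotient. The left side has $2k$ real zeros, since $B$ is symmetric and invertible.

Let $x=\gamma(t_0)$ and $a=a(x)$. After a linear change of the $\xi_i$, the first $a$ of them annihilate $x$. For these, $\xi_i\gamma(t)=(t-t_0)\xi_iv$, and the vectors $\xi_iv=-\xi_ip/t_0$ are independent and lie in $\nu_x$. So $D$ vanishes at $t_0$ to order exactly $2a$.

The number of real zeros minus real poles of $J^2$ is therefore $2\big(k-\sum_t a(\gamma(t))\big)$. ∎

Call a point *complex-rigid* if its connected slice representation is $\equiv(U(2),\mathbb C^{2\times2})$ or $(SU(3),\mathbb C^{3\times2})$. Call it *quaternionic-rigid* if that representation is $\equiv(Sp(2),\mathbb H^{2\times2})$.

In these matrix spaces, horizontal lines have the form $p(I+tS)$ with $S\in\mathcal H_2$. A generic one crosses the boundary twice.

**Lemma 9.** *Let $(H,W)$ have a rigid point, and let $(G,V)$ be quotient-equivalent to it. Let $a_1,a_2$ be the values of $a$ at the two boundary crossings of a generic horizontal line in the corresponding slice of $G$. Then $a_1+a_2\ge1$ in the complex case, and $a_1+a_2\ge3$ in the quaternionic case.*

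*If moreover $H^0$ is irreducible and $G$ is reduced, then $(G^0,V)$ lies in (S) or (E).*

*Proof.* The two slices are quotient-equivalent, since both give the tangent cone. Put $f=2$ in the complex case and $f=4$ in the quaternionic case. The invariant of Lemma 8 is $4-2$, $8-6$ or $10-6$, so it equals $f$. Hence the principal orbits in the slice of $G$ have dimension $f+a_1+a_2$.

The quotient of the matrix space is the cone over a hemisphere of dimension $f+1$ and curvature 4 [GL3]. So at a regular point of the slice quotient there is an $(f+1)$-dimensional tangent subspace $E$ whose planes all have the same positive curvature. By O'Neill's formula, a multiple $A$ of the O'Neill tensor maps $\Lambda^2E$ to the tangent space of the orbit, with $|A\beta|=|\beta|$ for decomposable $\beta$.

If $f=2$, all bivectors are decomposable, so $\operatorname{rk}A=3$.

If $f=4$, then $|A\beta|^2=|\beta|^2+\langle\omega,\beta\wedge\beta\rangle$ for some $\omega\in\Lambda^4E$. This $\omega$ is a multiple of the volume form of a hyperplane $E'$. So $\ker A$ lies in $\Lambda^2_+E'$ or in $\Lambda^2_-E'$, and $\operatorname{rk}A\ge7$.

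This gives both inequalities. In particular $(G^0,V)$ has boundary. If $G$ is reduced and $H^0$ is irreducible, then $G^0$ is irreducible by (F3), and $(*)$ applies. ∎

We need the members of (S) and (E) with $c\le9$. An admissible group has $\dim K\le m(m+1)/2$ for $\mathbb F=\mathbb C$, and $\dim K\le m^2$ for $\mathbb F=\mathbb H$. For simple groups this follows from (F7), and for the others from their tensor decomposition.

In (S) we have $c=\dim\mathcal H_m-\dim K$. So only $m\le4$ for $\mathbb C$ and $m=3$ for $\mathbb H$ need inspection. We obtain Table 3.

**Table 3.** Group dimensions are in brackets.

| $c$ | members of (S) and (E) |
|---|---|
| 6 | $U(3)\cdot SO(3)$ [12] |
| 7 | $SU(4)\cdot Sp(2)$ [25], $U(2)\cdot Spin(7)$ [25], $Sp(3)\cdot SU(3)$ [29] |
| 8 | $SU(2)\cdot Spin(7)$ [24], $U(1)\cdot Spin(11)$ [56] |
| 9 | $Sp(3)\cdot SO(3)\cdot Sp(1)$ [27], $SO(3)\cdot Spin(9)$ [39], $Spin(11)$ [55] |

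For (E), these values of $c$ use finiteness of the principal isotropy, which is checked at the start of the next proof.

**Proposition 10.** *The representations in (S) and (E) have boundary and are reduced.*

*Proof.* The group $Spin(11)$ is covered by (F5).

**Rigid points in (E).** Each of the other five has a complex-rigid point, and hence has boundary and finite principal isotropy. We compute slices from $W=\mathfrak h/\mathfrak h_p\oplus\nu_p$.

- *$U(2)\cdot Spin(7)$ and $SU(2)\cdot Spin(7)$.* Take $p=e_1\otimes s_1+2e_2\otimes s_2$, where $e_1,e_2$ is a unitary basis of $\mathbb C^2$ and $s_1,s_2$ are orthonormal spinors. Then $H_p^0=SU(3)$, $W\equiv4\mathbb C^3$ and $\mathfrak h/\mathfrak h_p\equiv2\mathbb C^3$.

- *$SO(3)\cdot Spin(9)$.* Take a principal point of $SO(2)\cdot Spin(9)$ in $\mathbb R^{2\times16}$. That action has $c=3$, so $\dim H_p=8$ and $H_p^0$ is the $SU(3)$ fixing two generic spinors. Here $W\equiv6\mathbb C^3$ and $\mathfrak h/\mathfrak h_p\equiv4\mathbb C^3$.

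- *$U(1)\cdot Spin(11)$.* The sum of a highest and a lowest weight vector is a quaternionic multiple of the former. Its connected stabilizer in $Spin(11)$ is therefore $SU(5)$. The same holds in $H$, because the two circles centralizing $SU(5)$ act on the two summands with independent weights. The slice is $\equiv\mathbb C^5\oplus\Lambda^2\mathbb C^5$. In it, the point $(e_5,e_4\wedge e_5)$ has stabilizer $SU(3)$ and slice $\equiv2\mathbb C^3$.

- *$SU(4)\cdot Sp(2)$.* Let $u,ju,u',ju'$ be a unitary basis of $\mathbb C^4=\mathbb H^2$, and take $p=e_1u^*+e_2(ju+u')^*$. The connected stabilizer of $p^*p$ in $Sp(2)$ is a circle, with weights $\pm1$ both on $\ker p$ and on its complement. So $H_p^0=SU(2)\cdot U(1)$ acts on $\operatorname{Hom}(\ker p,(\operatorname{im}p)^\perp)\subset\nu_p$ as the real representation $(U(2),\mathbb C^{2\times2})$. Comparing weights on $W$ and $\mathfrak h/\mathfrak h_p$ shows that the rest of the slice is trivial.

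From now on, let $(G,V)$ be a reduced member of the class of $(H,W)$.

**The family (S).** Put $f=\dim_{\mathbb R}\mathbb F$. By Lemma 4(1), the principal isotropy is finite and no invertible matrix is important. Matrices of corank at least 2 have isotropy of dimension greater than 3, so they are not important either. A matrix $p$ of corank 1 is important exactly when $p^*p$ is $K$-principal in $P_{m-1}$.

So there is a single, connected, stratum of codimension one, and $a=f-1$ on it. Let $a'\in\{0,1,3\}$ be the value for $G$ on this stratum. A generic horizontal line $p(I+tS)$ crosses it $m$ times. By Lemma 8,
$$\dim H-\dim G=m(f-1-a').\tag{5}$$

Unless $K=SU(3)\subset Sp(3)$, Lemma 4(2) provides a rigid point of corank 2. Lemma 9 gives $2a'\ge f-1$, hence $a'\ge f-1$. So $H$ is reduced.

For $Sp(3)\cdot SU(3)$ we must exclude $a'=1$ and $a'=0$. These give $(\dim G,\dim V)=(23,30)$ and $(20,27)$, and in both cases $G^0$ is irreducible by (F3). The first contradicts $(*)$ and Table 3. In the second, $G^0$ is semisimple, and its simple factors have degrees $27$, or $3,9$, or $3,3,3$. This is impossible, since no simple group has dimension 20 or 17.

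**The list (E).** Suppose $\dim G<\dim H$. By Lemma 9 and Table 3, only two possibilities remain.

*$H=SO(3)\cdot Spin(9)$ and $G^0=Sp(3)\cdot SO(3)\cdot Sp(1)$.* The group $G^0$ is its own normalizer in $O(V)$, so $G=G^0$. All its important points have $a=3$, while those of $H$ have $a\le3$. Lemma 8 gives $\dim H\le\dim G$, a contradiction.

*$H=U(1)\cdot Spin(11)$ and $G^0=SU(2)\cdot Spin(7)$.* The normalizer $SO(4)\cdot Spin(7)$ of $G^0$ is connected. By the determinant argument in Lemma 2, none of its elements induces a reflection of $V/G^0$. So $V/G=V/G^0$ by (F2). The commuting $Sp(1)$ acts non-trivially on this space by (F5). But $H$ contains its centralizer, so $W/H$ has discrete isometry group by (F6). This is a contradiction. ∎

**Proof of Theorems A and B.** The two lists follow from (F1), Propositions 6 and 10, and Section 6. It remains to find the copolarities in Table 1.

In rows 1–6 and 8, $(Z,\Sigma)$ has no boundary. For row 1 this was shown in Case 3. For row 3 the sum in (1) is $\frac18+\frac23<1$. In the other rows $Z$ has the form $SO(m)\cdot K$, with $m=4$ in rows 2 and 4–6, so Lemma 5 applies. Now use Lemma 7 and (F1).

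In rows 9 and 10, $W/H=\Sigma/Z$, and $(Z,\Sigma)$ is reduced by Proposition 10.

In row 7, $(Z,\Sigma)$ lies in (S). So the copolarity is 12, and $W/H=\Sigma/G$ with $G^0=Z$. This representation has a complex-rigid point. By Lemma 9 and Table 3, every reduced member of its class has dimension 12. ∎

## 8. Proof of Corollary C

**(1)** For a reduced representation both invariants equal $\dim H$. For polar and toric representations, both assertions are known [GL1, §§1.4, 2.3]. For Table 1 they follow from Theorem A and the non-trivial groups $\Gamma$ of Section 6. Conversely, non-trivial principal isotropy gives a reduction, by Lemma 7.

**(2)** In rows 8–10, the values at most 21 come from
$$SU(2),U(2)\subset SO(4),\quad SO(3)\subset SU(3),\quad SO(3)\subset SO(5),\quad SO(2)\cdot SO(3)\subset SO(6),\quad SU(2)\subset SU(4).$$
They are $9,10,12,13,19,19$. The first of these and row 2 are q-toric.

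Suppose a representation in row 3 were q-toric. By [GG], its quotient would be that of a finite extension of $(Sp(1)^3,\otimes^3\mathbb C^2)$. By (F2),
$$\otimes^3\mathbb C^2/Sp(1)^3=\mathbb R^{2\times8}/G_1\qquad\text{with }G_1^0=SO(2)\cdot SU(3).$$
The left side carries a non-trivial isometric $Sp(1)$-action by (F5). The right side has discrete isometry group by (F6). This is a contradiction.

**(3)** Let $(G,V)$ be a minimal reduction with $G^0$ simple. By (F3), $H$ is in Table 1 and $G^0$ is irreducible. Also $\dim G=\dim Z$ and $\dim V=\dim\Sigma$.

Suppose $(G^0,V)$ has boundary. By $(*)$ it is $(Spin(11),\mathbb H^{16})$. This requires row 8 with $m=8$ and $\dim K=27$, or row 10 with $m=4$ and $\dim K=19$. No such admissible $K$ exists.

So $(G^0,V)$ has no boundary. This excludes row 7 by Lemma 9, and rows 9 and 10 by (5). Row 1 is excluded because no simple group has dimension 7. In the remaining rows, $\dim V$ is a perfect square and $\dim G<\dim V<2\dim G$.

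By Weyl's dimension formula (see also the tables in [Lü]), the real irreducible representations of simple groups in this range, other than those with boundary in (F5), are:

| group | $G_2$ | $SO(7)$ | $SU(7)$ | $SU(8)$ | $Spin(13),Spin(14),Spin(15)$ | $Spin(17)$ |
|---|---|---|---|---|---|---|
| $\dim V$ | 27 | 35 | 70 | 112 | 128 | 256 |

Only 256 is a square. It would require an irreducible $K\subset SO(16)$ of dimension $136-120=16$. Its Lie algebra would be $\mathfrak u(4)$, $2\,\mathfrak{su}(3)$, $\mathfrak{sp}(2)\oplus2\,\mathfrak{su}(2)$ or $\mathbb R\oplus5\,\mathfrak{su}(2)$. None of these has a faithful real irreducible module of dimension 16. ∎

## References

[AVE] E. M. Andreev, E. B. Vinberg, A. G. Élashvili, *Orbits of greatest dimension in semi-simple linear Lie groups*, Funct. Anal. Appl. 1 (1967), 257–261.

[D] J. Dadok, *Polar coordinates induced by actions of compact Lie groups*, Trans. Amer. Math. Soc. 288 (1985), 125–137.

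[EH] J.-H. Eschenburg, E. Heintze, *On the classification of polar representations*, Math. Z. 232 (1999), 391–398.

[GG] C. Gorodski, F. J. Gozzi, *Representations with $Sp(1)^k$-reductions and quaternion-Kähler symmetric spaces*, Math. Z. 290 (2018), 561–575.

[GKW] C. Gorodski, A. Kollross, B. Wilking, *Actions on positively curved manifolds and boundary in the orbit space*, arXiv:2112.00513; detailed calculations in arXiv:2310.12307.

[GL1] C. Gorodski, A. Lytchak, *On orbit spaces of representations of compact Lie groups*, J. reine angew. Math. 691 (2014), 61–100.

[GL2] C. Gorodski, A. Lytchak, *Representations whose minimal reduction has a toric identity component*, Proc. Amer. Math. Soc. 143 (2015), 379–386.

[GL3] C. Gorodski, A. Lytchak, *Isometric actions on spheres with an orbifold quotient*, Math. Ann. 365 (2016), 1041–1067.

[GoG] A. M. de Sá Gomes, C. Gorodski, *Representations of low copolarity*, arXiv:2106.00458.

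[GOT] C. Gorodski, C. Olmos, R. Tojeiro, *Copolarity of isometric actions*, Trans. Amer. Math. Soc. 356 (2004), 1585–1608.

[LT] A. Lytchak, G. Thorbergsson, *Curvature explosion in quotients and applications*, J. Differential Geom. 85 (2010), 117–139.

[Lü] F. Lübeck, *Small degree representations of finite Chevalley groups in defining characteristic*, LMS J. Comput. Math. 4 (2001), 135–169.

[M] R. A. E. Mendes, *Lifting isometries of orbit spaces*, arXiv:2004.00097.

[W] B. Wilking, *Positively curved manifolds with symmetry*, Ann. of Math. 163 (2006), 607–668.
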